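\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\rr{\mathbb R}
\newcommand\cc{\mathbb C}
\newcommand\nn{\mathbb N}
\newcommand\pp{\mathbb P}
\newcommand\qq{\mathbb Q}
\newcommand\ii{\mathrm i}
\newcommand\e{\mathrm e}
\newcommand\dd{\mathrm d}
\newcommand\s{\mathrm s}
\newcommand\h{\mathrm h}
\newcommand\dS{\mathrm{dS}}
\newcommand\Aun{\mathcal A_{\mathrm{un}}}
\newcommand\Ahol{\mathcal A_{\mathrm{hol}}}
\newcommand\cW{\mathcal W}
\newcommand\cU{\mathcal U}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\Cc{C_{\mathrm c}^\infty}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

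\title{Spectra and Green functions of hypergeometric Hamiltonians:\\
one proof for nine families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derezi\'nski and Karimi described nine holomorphic families of one-dimensional
Schr\"odinger operators solvable in terms of the Gauss hypergeometric function,
and found their spectra and Green functions. We give a single short proof of
their nine theorems, for the full range of complex parameters. Each family comes
from the hypergeometric equation on one of three arcs in the complex plane. On
two arcs the relevant Wronskian is given by Gauss's summation formula, and on the
third it is the product of two such Wronskians. In a logarithmic coordinate the
Bessel, Whittaker and short range endpoints differ only by the value of one
exponent, so that one estimate covers all the kernels.

\medskip\noindent
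\textbf{MSC2020:} 33C05; 34L40; 47A10; 81Q80.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a smooth complex function on an open interval $I$. The expression
\[L:=-\partial_x^2+V(x)\]
will be called a \emph{Hamiltonian}. It defines two closed operators on $L^2(I)$.
The first, $L^{\min}$, is the closure of $L$ on $\Cc(I)$. The second, $L^{\max}$,
acts on all $u\in L^2(I)$ such that the distribution $Lu$ is in $L^2(I)$. A
\emph{closed realization} of $L$ is a closed operator $H$ with
$L^{\min}\subset H\subset L^{\max}$. Its \emph{Green function}
$\frac1{H-E}(x,y)$ is the integral kernel of its resolvent. Its \emph{discrete
spectrum} $\sigma_\dd(H)$ consists of the isolated points of the spectrum
$\sigma(H)$ whose Riesz projection has finite rank.

The main result of Derezi\'nski and Karimi \cite[Sects.~3--5]{DK} determines
these objects for nine families of Hamiltonians. It consists of nine theorems,
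one for each family. Our aim is to prove all of them by one argument.

\subsection{The $3\times3$ families and their spectra}

Six families depend on a pair $\theta\in\cc^2$ of coupling constants. They are
listed in Table~\ref{t1}. As in \cite{DK}, the letters $L$ and $K$ denote
hypergeometric Hamiltonians of the \emph{first} and \emph{second kind}, and the
superscripts stand for \emph{spherical}, \emph{hyperbolic} and
\emph{deSitterian}. The other three families are the \emph{Gegenbauer
Hamiltonians} $L^\bullet_\alpha:=L^\bullet_{\alpha,\alpha}$, where
$\bullet=\s,\h,\dS$.

\begin{table}[ht]
\centering\small\renewcommand\arraystretch{1.8}
\caption{Potentials and sets of parameters.}\label{t1}
\begin{tabular}{lllll}
\toprule
&$I$&$V(x)$&$\Aun$&$\Ahol$\\\midrule
$L^\s_{\alpha,\beta}$&$]0,\pi[$&
$\frac{\alpha^2-1/4}{4\sin^2(x/2)}+\frac{\beta^2-1/4}{4\cos^2(x/2)}$&
$\Re\alpha,\Re\beta\ge1$&$\Re\alpha,\Re\beta>-1$\\
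$L^\h_{\alpha,\beta}$&$\rr_+$&
$\frac{\alpha^2-1/4}{4\sinh^2(x/2)}-\frac{\beta^2-1/4}{4\cosh^2(x/2)}$&
$\Re\alpha\ge1$&$\Re\alpha>-1$\\
$L^\dS_{\alpha,\beta}$&$\rr$&
$-\frac{\alpha^2-1/4}{2(1-\ii\sinh x)}-\frac{\beta^2-1/4}{2(1+\ii\sinh x)}$&
$\cc^2$&$\cc^2$\\
$K^\s_{\tau,\mu}$&$]0,\pi[$&$\tau\cot x+\frac{\mu^2-1}{4\sin^2x}$&
$\Re\mu\ge2$&$\Re\mu>-2$, $\theta\ne(0,-1)$\\
$K^\h_{\kappa,\mu}$&$\rr_+$&$\kappa\coth x+\frac{\mu^2-1}{4\sinh^2x}$&
$\Re\mu\ge2$&$\Re\mu>-2$, $\theta\ne(0,-1)$\\
$K^\dS_{\kappa,\mu}$&$\rr$&$-\kappa\tanh x-\frac{\mu^2-1}{4\cosh^2x}$&
$\cc^2$&$\cc^2$\\\bottomrule
\end{tabular}
\end{table}

For $\theta\in\Aun$ the closed realization is unique. It extends to a holomorphic
family on $\Ahol$ whose spectrum is $\Sigma_\theta\cup Z_\theta$, with
$\Sigma_\theta$ and $Z_\theta$ as in Table~\ref{t2}. The precise statements,
including the Green functions, are Theorems~\ref{main}, \ref{geg} and~\ref{sing}.

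\begin{table}[ht]
\centering\small\renewcommand\arraystretch{1.6}
\caption{Spectra. Here $k$ runs over $\nn_0+\frac12$ and all signs are
independent.}\label{t2}
\begin{tabular}{lllll}
\toprule
&$\Sigma_\theta$&elements of $Z_\theta$&$n$&condition\\\midrule
$L^\s_{\alpha,\beta}$&$\emptyset$&$n^2$&$k+\frac{\alpha+\beta}2$&none\\
$L^\h_{\alpha,\beta}$&$[0,\infty[$&$-n^2$&$k+\frac{\alpha\pm\beta}2$&$\Re n<0$\\
$L^\dS_{\alpha,\beta}$&$[0,\infty[$&$-n^2$&$k+\frac{\pm\alpha\pm\beta}2$&$\Re n<0$\\
$K^\s_{\tau,\mu}$&$\emptyset$&$n^2-\frac{\tau^2}{4n^2}$&$k+\frac\mu2$&$n\ne0$\\
$K^\h_{\kappa,\mu}$&$\kappa+[0,\infty[$&$-n^2-\frac{\kappa^2}{4n^2}$&
$k+\frac\mu2$&$n\ne0$, $\Re(n+\frac\kappa{2n})<0$\\
$K^\dS_{\kappa,\mu}$&$\{\kappa,-\kappa\}+[0,\infty[$&$-n^2-\frac{\kappa^2}{4n^2}$&
$k\pm\frac\mu2$&$n\ne0$, $\Re n+|\Re\frac\kappa{2n}|<0$\\\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Our statements correct a few misprints in those of \cite{DK}.
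\begin{enumerate}
\item The half-line in $\sigma(K^\h_{\kappa,\mu})$ starts at
$\kappa=V(+\infty)$, not at $0$. The point excluded from this family is $(0,-1)$,
as in the introduction of \cite{DK}.
\item In the deSitterian Green functions, the factor evaluated at the smaller
variable must be the solution decaying at $-\infty$.
\item The prefactor in the Green function of $L^\h_\alpha$ contains $\sqrt\pi$,
not $1/\sqrt\pi$. This can be checked on the Dirichlet Laplacian,
$\alpha=\frac12$.
\item For the second kind, a term with $n=0$ is omitted from the list of
eigenvalues. The inequalities for $K^\dS_{\kappa,\mu}$ involve $\Re\mu$.
\end{enumerate}
\end{remark}

\subsection{Comparison with literature}

The proofs in \cite{DK} proceed family by family. They rest on Kummer's table and
a list of connection formulas, and on the general theory of closed realizations
from \cite{DeGe,DL}. The longest computation, the Wronskian for
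$L^\dS_{\alpha,\beta}$, inverts one matrix of Gamma functions and multiplies
three of them. Boundedness of the kernels is referred to a Hilbert--Schmidt
estimate or to the Schur test, depending on the family.

We simplify this in three ways. First, the matrix computation is replaced by a
product formula, proved in a few lines (Proposition~\ref{wr}). Second, we attach
to every endpoint an index $\nu$ and an exponent $\gamma\in\{0,1,2\}$. The
inequalities in Table~\ref{t1} then become $\Re\nu\ge\gamma$ and $\Re\nu>-\gamma$,
and every kernel is dominated by a convolution kernel $C\e^{-\eta|t-s|}$. Integer
indices, for which logarithms appear, are covered by the same estimate. Third, no
theory of boundary conditions is needed. Of the special values and connection
formulas of the hypergeometric function we quote only Gauss's sum. The general
facts on holomorphic families that we use are stated in Appendix~\ref{app}.

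Several ingredients are due to others. The reduction of the Hamiltonians to one
equation goes back to Bose \cite{Bose} and Natanzon \cite{Nat}; we take the
substitutions from \cite{DW,DK}. Wronskians are already transported between
families in \cite{DK}. The strategy of constructing the resolvent first and
continuing it from the region of uniqueness comes from \cite{BDG,DeRi,DL,DK}, and
\cite{DeRi} contains the prototype of Theorem~\ref{sing}. Obtaining a connection
coefficient from Gauss's sum is classical; see \cite{Osh} for an elementary
account. Our product formula uses the bilinearity of the Wronskian in a Frobenius
basis, a device applied to Stokes multipliers by Dorey and Tateo
\cite[Sect.~5]{DT}. The resulting four Gamma functions are familiar from the
transmission amplitude of the Scarf potential \cite[Sect.~5.3]{CDV}. For a
detailed self-adjoint theory of $L^\s_{\alpha,\beta}$, in the form of the Jacobi
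operator, see \cite{GLPS}.

\subsection{Plan of the paper}

Sect.~\ref{prel} fixes the notation. In Sect.~\ref{arcs} we estimate solutions of
the hypergeometric equation on three arcs and compute their Wronskians. The main
theorem is stated and proved in Sect.~\ref{ham}. In Sect.~\ref{gegs} we
specialize it to Gegenbauer Hamiltonians and treat the excluded point $(0,-1)$.

\section{Preliminaries}\label{prel}

\subsection{Hypergeometric equation}

The hypergeometric function in Olver's normalization,
\[\mathbf F(a,b;c;z):=\sum_{j=0}^\infty\frac{(a)_j(b)_j}{\Gamma(c+j)\,j!}z^j,\]
is entire in $a,b,c$. Gauss's summation formula \cite[15.4.20]{NIST} says that
\begin{equation}\label{gauss}
\lim_{z\nearrow1}\mathbf F(a,b;c;z)=\frac{\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)},
\qquad\Re(c-a-b)>0.
\end{equation}
We write the hypergeometric equation without the first derivative:
\begin{equation}\label{eq}
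f''=Uf,\qquad
U(z):=\frac{(\alpha^2-1)(1-z)+(\beta^2-1)z-(\mu^2-1)z(1-z)}{4z^2(1-z)^2}.
\end{equation}
We call $\alpha,\beta,\mu$ the \emph{indices} of the singular points
$0,1,\infty$. On the simply connected set
$\Omega:=\cc\setminus(\,]-\infty,0]\cup[1,\infty[\,)$ the equation has the solution
\begin{equation}\label{f}
f_{\alpha,\beta,\mu}(z):=z^{\frac{1+\alpha}2}(1-z)^{\frac{1+\beta}2}\,
\mathbf F\big(\tfrac{1+\alpha+\beta+\mu}2,\tfrac{1+\alpha+\beta-\mu}2;1+\alpha;z\big),
\end{equation}
which is entire in the indices. If $\alpha$ is not a negative integer, it is the
only solution equal to $z^{(1+\alpha)/2}$ times a power series with constant term
$1/\Gamma(1+\alpha)$. Hence it is even in $\beta$ and in $\mu$, and by continuity
this holds for all $\alpha$. The series also gives
\begin{equation}\label{deg}
f_{-1,\beta,\mu}=\tfrac{\beta^2-\mu^2}4f_{1,\beta,\mu}.
\end{equation}

\subsection{Liouville transformation}

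Let $x\mapsto z(x)$ parametrize a straight arc in $\cc$, with
$z'(x)^2=T(z)\ne0$. The \emph{Liouville transform} of $f$ is
$\psi(x):=|z'(x)|^{-1/2}f(z(x))$. Up to a constant factor $\psi=T^{-1/4}f$, and
$\partial_x=T^{1/2}\partial_z$. Differentiating twice, we see that \eqref{eq}
becomes
\begin{equation}\label{liou}
\partial_x^2\psi=\Big(TU+\frac{3T'^2}{16T}-\frac{T''}4\Big)\psi.
\end{equation}
The Wronskian $\cW(\psi_1,\psi_2):=\psi_1\psi_2'-\psi_1'\psi_2$ of two transforms
equals the Wronskian of $f_1,f_2$ with respect to arc length. Thus it depends
only on the orientation of the parametrization.

Substitution in \eqref{liou} shows that the maps $z\mapsto1-z$ and
$z\mapsto\frac z{z-1}$ preserve the form of \eqref{eq}. The first exchanges
$\alpha$ with $\beta$. The second, whose Liouville factor is $1-z$, exchanges
$\beta$ with $\mu$.

\section{Hypergeometric equation on three arcs}\label{arcs}

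\subsection{Principal solutions}

By these symmetries, the functions
\[p_\alpha(z):=(1-z)f_{\alpha,\mu,\beta}\big(\tfrac z{z-1}\big),\qquad
q(z):=(1-z)f_{\mu,\alpha,\beta}\big(\tfrac1{1-z}\big)\]
solve \eqref{eq} on $\cc\setminus[0,\infty[$. Let $q_\uparrow$ be the continuation
to $\Omega$ of $\e^{\ii\pi(1-\mu)/4}q$ from the upper half-plane. Let
$q_\downarrow$ be the continuation of $\e^{-\ii\pi(1-\mu)/4}q$ from the lower
half-plane. We consider three arcs, and assign a \emph{principal solution} to
each of their ends:
\[\renewcommand\arraystretch{1.3}
\begin{array}{lll}
\text{on }]0,1[:&f_{\alpha,\beta,\mu}(z)\text{ at }0,&
f_{\beta,\alpha,\mu}(1-z)\text{ at }1;\\
\text{on }]-\infty,0[:\quad&p_\alpha\text{ at }0,&q\text{ at }-\infty;\\
\text{on }\frac12+\ii\rr:&q_\uparrow\text{ at }\frac12+\ii\infty,\quad&
q_\downarrow\text{ at }\frac12-\ii\infty.
\end{array}\]
The \emph{index $\nu$ of an end} is the index of the singular point where it
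lies. An index that belongs to neither end of the arc will be called \emph{free}.
Thus the free indices are $\mu$ on the first arc, $\beta$ on the second, and
$\alpha,\beta$ on the third. Both principal solutions are entire in
$\alpha,\beta,\mu$ and even in each free index.

We parametrize the arcs by a logarithmic coordinate $t\in\rr$:
\begin{equation}\label{t}
z=\frac1{1+\e^{-2t}},\qquad z=-\e^{2t},\qquad z=\tfrac12-2\ii\sinh2t.
\end{equation}
To reverse the orientation we replace $t$ with $-t$. Let $\nu_\pm$ be the index of
the end $t\to\pm\infty$, and let $\phi_\pm(t)$ be the Liouville transform of its
principal solution. By \eqref{f}, the principal solution at $0$, $1$, $\infty$ is
$\frac1{\Gamma(1+\nu)}+o(1)$ times $|z|^{\frac{1+\alpha}2}$,
$|1-z|^{\frac{1+\beta}2}$, resp.\ $|z|^{\frac{1-\mu}2}$. Therefore, in all cases,
\begin{equation}\label{as}
\phi_\pm(t)=\e^{-\nu_\pm|t|}\Big(\frac1{\sqrt2\,\Gamma(1+\nu_\pm)}+o(1)\Big),
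\qquad t\to\pm\infty,
\end{equation}
locally uniformly in $\alpha,\beta,\mu$. The following lemma describes the other
solutions as $t\to+\infty$. Reversing the orientation gives its analog at
$-\infty$.

\begin{lemma}\label{growth}
Let $\chi(t)$ be the Liouville transform of a solution of \eqref{eq}, and let
$\nu:=\nu_+$.
\begin{enumerate}
\item[(1)] If $\Re\nu>0$, then
$\lim_{t\to+\infty}\e^{-\nu t}\chi(t)=\frac1{\sqrt2}\Gamma(\nu)\,\cW(\phi_+,\chi)$.
\item[(2)] If $\rho>0$ and $\rho\ge|\Re\nu|$, then $|\chi(t)|\le C\e^{\rho t}$ for
$t\ge0$. The constant is locally uniform in $\alpha,\beta,\mu,\rho,\chi(0),\chi'(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation depends only on $\nu^2$, so in (2) we may assume $\Re\nu\ge0$. By
\eqref{as}, $|\e^{\nu t}\phi_+(t)|$ is then bounded above and away from zero for
$t\ge t_0$, with a locally uniform $t_0\ge0$. Since
$(\chi/\phi_+)'=\cW(\phi_+,\chi)\phi_+^{-2}$, we have
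\[\chi(t)=\frac{\chi(t_0)}{\phi_+(t_0)}\phi_+(t)
+\cW(\phi_+,\chi)\,\phi_+(t)\int_{t_0}^t\frac{\dd s}{\phi_+(s)^2}.\]
Inserting \eqref{as} gives (1). It also gives (2), because
$\int_0^t\e^{(2s-t)\Re\nu}\dd s\le\int_0^t\e^{\rho|2s-t|}\dd s\le\e^{\rho t}/\rho$.
On $[0,t_0]$ we use the continuous dependence of solutions on the data.
\end{proof}

\subsection{Wronskians}

The number $W:=\cW(\phi_+,\phi_-)$ does not depend on the orientation, since
reversing it exchanges the two solutions and changes the sign of the derivative.
Set
\[D(\alpha,\beta,\mu):=\frac1{\Gamma\big(\frac{1+\alpha+\beta+\mu}2\big)
\Gamma\big(\frac{1+\alpha+\beta-\mu}2\big)}.\]

\begin{proposition}\label{wr}
For all $\alpha,\beta,\mu\in\cc$,
\begin{equation}\label{W}
W=\begin{cases}
D(\alpha,\beta,\mu)&\text{on }]0,1[,\\
D(\alpha,\mu,\beta)&\text{on }]-\infty,0[,\\
2\pi\,D(\alpha,\mu,\beta)\,D(-\alpha,\mu,\beta)&\text{on }\frac12+\ii\rr.
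\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Both sides are entire, so it is enough to prove each formula on a nonempty open
set of indices. On the first arc let $\Re\beta>0$. Applying \eqref{gauss} to
$f_{\alpha,-\beta,\mu}=f_{\alpha,\beta,\mu}$, we obtain
\[\lim_{t\to+\infty}\e^{-\beta t}\phi_-(t)
=\tfrac1{\sqrt2}\Gamma(\beta)D(\alpha,\beta,\mu).\]
Lemma~\ref{growth}(1) now gives the first formula. The map $z\mapsto\frac z{z-1}$
turns it into the second.

For the third, let $\alpha\notin\mathbb Z$. Write
$f_{\pm\alpha}:=f_{\pm\alpha,\beta,\mu}$ and $D_\pm:=D(\pm\alpha,\mu,\beta)$, and
take Wronskians with respect to $z$. The Frobenius expansions at $0$ show that
\begin{gather}
\cW(f_{-\alpha},f_\alpha)=\cW(p_\alpha,p_{-\alpha})
=\frac\alpha{\Gamma(1+\alpha)\Gamma(1-\alpha)}=\frac{\sin\pi\alpha}\pi=:S,\notag\\
p_\alpha=\e^{\mp\ii\pi(1+\alpha)/2}f_\alpha\quad\text{for }\pm\Im z>0.\label{phase}
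\end{gather}
The second formula of \eqref{W} reads $\cW(p_{\pm\alpha},q)=D_\pm$. Hence
$Sq=D_+p_{-\alpha}-D_-p_\alpha$. We insert \eqref{phase}, for $\alpha$ and
$-\alpha$, once in each half-plane. The constants in the definitions of
$q_\uparrow$ and $q_\downarrow$ cancel, and only the cross terms survive:
\[S^2\,\cW(q_\downarrow,q_\uparrow)
=D_+D_-\big(\e^{\ii\pi\alpha}-\e^{-\ii\pi\alpha}\big)S=2\pi\ii\,S^2D_+D_-.\]
The derivative along the arc, oriented downwards, is $-\ii\partial_z$. Thus
$W=2\pi D_+D_-$.
\end{proof}

\section{Hypergeometric Hamiltonians of the first and second kind}\label{ham}

\subsection{Reduction to the three arcs}

Let $\epsilon=\pm1$ and
\[w:=1-2z,\qquad\delta:=\tfrac{\alpha^2+\beta^2}2,\qquad
\kappa:=\tfrac{\alpha^2-\beta^2}2,\qquad\tau:=\ii\kappa.\]
For the first kind we take $T=\epsilon z(1-z)$, and for the second kind
$T=4\epsilon z^2(1-z)^2$. The bracket in \eqref{liou} is then
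\[\epsilon\Big(\frac{\alpha^2-\frac14}{2(1-w)}+\frac{\beta^2-\frac14}{2(1+w)}
-\frac{\mu^2}4\Big),\quad\text{resp.}\quad
\epsilon\Big(\delta+\kappa w-\frac{\mu^2-1}4(1-w^2)\Big).\]
With the substitutions of Table~\ref{t3} it equals $V(x)-E$. Thus \eqref{eq}
becomes $(L-E)\psi=0$. We orient each arc by increasing $x$. We denote by
$\psi_-(x)$ and $\psi_+(x)$ the Liouville transforms of the principal solutions
at the left and right endpoint of $I$. Then $\cW(\psi_+,\psi_-)=W$.

\begin{table}[ht]
\centering\small\renewcommand\arraystretch{1.5}
\caption{Substitutions. The last column uses the notation of \cite{DK}.}\label{t3}
\begin{tabular}{llllll}
\toprule
&$w$&$\epsilon$&path of $z$&$E$&$\psi_-(x)\psi_+(y)$\\\midrule
$L^\s_{\alpha,\beta}$&$\cos x$&$+$&$0\to1$&$\mu^2/4$&
$P^\s_{\alpha,\beta,\mu}(x)P^\s_{\beta,\alpha,\mu}(\pi-y)$\\
$L^\h_{\alpha,\beta}$&$\cosh x$&$-$&$0\to-\infty$&$-\mu^2/4$&
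$P^\h_{\alpha,\beta,\mu}(x)Q^\h_{\alpha,\beta,\mu}(y)$\\
$L^\dS_{\alpha,\beta}$&$\ii\sinh x$&$-$&$\frac12+\ii\infty\to\frac12-\ii\infty$&
$-\mu^2/4$&$Q^\dS_{\beta,\alpha,\mu}(-x)Q^\dS_{\alpha,\beta,\mu}(y)$\\
$K^\s_{\tau,\mu}$&$-\ii\cot x$&$-$&$\frac12+\ii\infty\to\frac12-\ii\infty$&
$\delta$&$\frac12\qq^\s_{\alpha,\beta,\mu}(x)\qq^\s_{\beta,\alpha,\mu}(\pi-y)$\\
$K^\h_{\kappa,\mu}$&$\coth x$&$+$&$-\infty\to0$&$-\delta$&
$\frac12\qq^\h_{\alpha,\beta,\mu}(x)\pp^\h_{\alpha,\beta,\mu}(y)$\\
$K^\dS_{\kappa,\mu}$&$-\tanh x$&$+$&$0\to1$&$-\delta$&
$\frac12\pp^\dS_{\alpha,\beta,\mu}(-x)\pp^\dS_{\beta,\alpha,\mu}(y)$\\\bottomrule
\end{tabular}
\end{table}

The last column of Table~\ref{t3} serves only for comparison with \cite{DK}. The
functions in it are Frobenius solutions, so they are identified by their leading
terms. With the subscripts $\alpha,\beta,\mu$, these are
\[P\sim\frac{(x/2)^{\frac12+\alpha}}{\Gamma(1+\alpha)},\quad
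\qq\sim\frac{(2x)^{\frac{1+\mu}2}}{\Gamma(1+\mu)}\quad(x\to0);\qquad
Q\sim\frac{2^\mu\e^{-\mu x/2}}{\Gamma(1+\mu)},\quad
\pp\sim\frac{\e^{-\alpha x}}{\Gamma(1+\alpha)}\quad(x\to+\infty).\]

\subsection{Endpoints}

Let us compare $x$ with the coordinate \eqref{t}. The positive function
$\dot x:=\frac{\dd x}{\dd t}=|\frac{\dd z}{\dd t}|\,|T|^{-1/2}$ does not depend on
the parameters. For $\pm t\ge0$ it lies between two positive multiples of
$\e^{-\gamma_\pm|t|}$, where the exponent $\gamma$ of an end is
\[\begin{array}{l|cc}
&z=0,1&z=\infty\\\hline
\text{first kind}&1&0\\
\text{second kind}&0&2
\end{array}\]
The values $\gamma=0,1,2$ correspond to the short range, Bessel and Whittaker
endpoints of \cite{DK}. Tables~\ref{t1}--\ref{t3} now show the following.
\begin{enumerate}
\item[(a)] If $\gamma>0$, the endpoint is finite and its index $\nu$ is a coupling
constant. The set $\Aun$ is defined by $\Re\nu\ge\gamma$ at all such endpoints.
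The set $\Ahol$ is defined by $\Re\nu>-\gamma$, with $(0,-1)$ removed for $K^\s$
and $K^\h$.
\item[(b)] If $\gamma=0$, the endpoint is infinite and $V$ has a limit $V_\infty$
there. We have $\nu^2=4(V_\infty-E)$ for the first kind and $\nu^2=V_\infty-E$
for the second. The set $\Sigma_\theta$ is the union of the half-lines
$V_\infty+[0,\infty[$. For $E\notin\Sigma_\theta$ \emph{we always choose the root
with} $\Re\nu>0$.
\item[(c)] The square of a free index is a polynomial in $\theta,E$. The choice
of its root does not affect $\psi_\pm$.
\end{enumerate}
Consequently, $\psi_\pm$ and $W$ are holomorphic in $(\theta,E)$ on the open set
\[\cU:=\{(\theta,E)\ :\ \theta\in\Ahol,\ E\notin\Sigma_\theta\},\]
and on this set $\eta_\pm:=\gamma_\pm+\Re\nu_\pm>0$.

\subsection{Spectrum and Green function}

\begin{theorem}\label{main}
Consider any of the six families of Table~\ref{t1}. For $\theta\in\Aun$ the
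Hamiltonian has exactly one closed realization $H_\theta$. The map
$\theta\mapsto H_\theta$ has a unique extension to a holomorphic family on
$\Ahol$. Every member of this family is a closed realization, and
\[\sigma(H_\theta)=\Sigma_\theta\cup Z_\theta,\qquad
\sigma_\dd(H_\theta)=Z_\theta,\]
with $\Sigma_\theta,Z_\theta$ from Table~\ref{t2}. For $E\notin\sigma(H_\theta)$,
with $W$ given by \eqref{W},
\begin{equation}\label{green}
\frac1{H_\theta-E}(x,y)=\frac1W
\begin{cases}\psi_-(x)\psi_+(y)&\text{if }x<y,\\
\psi_-(y)\psi_+(x)&\text{if }y<x.\end{cases}
\end{equation}
\end{theorem}

In particular, by uniqueness, $L^\dS_{\alpha,\beta}$ is even in $\alpha$ and in
$\beta$, and $K^\dS_{\kappa,\mu}$ is even in $\mu$.

\begin{proof}
\emph{Step 1. The zeros of $W(\theta,\cdot)$ on $\cc\setminus\Sigma_\theta$ form
the set $Z_\theta$.} By \eqref{W}, $W=0$ if and only if
\[\alpha+\beta+\mu=-2k\]
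for some $k\in\nn_0+\frac12$ and some choice of signs of the free indices. For the
first kind this says $\mu=-2n$, with $n$ as in Table~\ref{t2}. For the second kind
it says $\alpha+\beta=-2n$. If $n\ne0$, then in view of $\alpha^2-\beta^2=2\kappa$
this is equivalent to
\[\alpha=-n-\frac\kappa{2n},\qquad\beta=-n+\frac\kappa{2n},\qquad
\text{so that}\quad\delta=n^2+\frac{\kappa^2}{4n^2}.\]
The case $n=0$ does not occur for the second kind. For $K^\s$ and $K^\h$ it forces
$\theta=(0,-1)$, and for $K^\dS$ it contradicts $\Re\alpha,\Re\beta>0$. The
inequalities in Table~\ref{t2} are exactly the conditions $\Re\nu>0$ of (b). In
particular, $W(\theta,\cdot)\not\equiv0$.

\smallskip
\emph{Step 2. The kernel $\psi_-(\min(x,y))\,\psi_+(\max(x,y))$ defines a bounded
operator $N(\theta,E)$, holomorphic on $\cU$.} The unitary map
$u\mapsto\dot x^{1/2}u$ from $L^2(I,\dd x)$ to $L^2(\rr,\dd t)$ sends $\psi_\pm$
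to $g_\pm:=\dot x\phi_\pm$. For $t\ge0$ we estimate $\phi_+$ by \eqref{as}, and
$\phi_-$ by Lemma~\ref{growth}(2) with
$\rho=\eta_++\gamma_+\ge|\eta_+-\gamma_+|=|\Re\nu_+|$. We treat $t\le0$
symmetrically. The result is
\[|g_\pm(t)|\le C\e^{\mp\Phi(t)},\qquad
\Phi(t):=\begin{cases}\eta_+t&\text{if }t\ge0,\\
\eta_-t&\text{if }t\le0.\end{cases}\]
With $\eta:=\min(\eta_+,\eta_-)>0$ it follows that
\[|g_-(s)g_+(t)|\le C^2\e^{-\eta(t-s)},\qquad s<t.\]
Young's inequality gives $\|N\|\le2C^2/\eta$, locally uniformly on $\cU$. The
matrix elements of $N$ between functions in $\Cc(I)$ are holomorphic, so $N$ is
holomorphic by (A1) of Appendix~\ref{app}.

For $E\notin\Sigma_\theta\cup Z_\theta$ set $R(E):=N/W$. Then
\begin{equation}\label{inv}
(L^{\max}-E)R(E)=1,\qquad R(E)(L-E)u=u\quad\text{for }u\in\Cc(I).
\end{equation}
The first identity is obtained on $\Cc(I)$ by differentiating twice, and extends
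to $L^2(I)$ because $L^{\max}$ is closed. The second follows by transposition,
since the kernel is symmetric.

\smallskip
\emph{Step 3. Uniqueness on $\Aun$.} Let $\theta\in\Aun$ and
$E\notin\Sigma_\theta\cup Z_\theta$. At both ends $\Re\nu>0$ and
$\Re\nu\ge\gamma$. An element of $\ker(L^{\max}-E)$ corresponds to a solution
$\chi$ with $\dot x\chi\in L^2(\rr,\dd t)$. By Lemma~\ref{growth}(1) this forces
$\cW(\phi_+,\chi)=\cW(\phi_-,\chi)=0$. Since $W\ne0$, we get $\chi=0$. Thus
$R(E)=(L^{\max}-E)^{-1}$.

The annihilator of $(L-E)\Cc(I)$ for the pairing $\int uv$ is
$\ker(L^{\max}-E)=\{0\}$. So for every $u$ in the domain of $L^{\max}$ there are
$u_j\in\Cc(I)$ with $(L-E)u_j\to(L-E)u$. Applying $R(E)$ gives $u_j\to u$. Hence
$L^{\min}=L^{\max}$.

\smallskip
\emph{Step 4. Continuation to $\Ahol$.} By Step 3, for $\theta\in\Aun$ we have
the resolvent identity
\begin{equation}\label{res}
W(E')N(E)-W(E)N(E')=(E-E')N(E)N(E').
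\end{equation}
The set of $(\theta,E,E')$ with $\theta\in\Ahol$ and $E,E'\notin\Sigma_\theta$ is
open. It is connected, because it projects onto the connected set $\Ahol$ with
connected fibers. Therefore \eqref{res} holds on all of it. It follows that for
every $\theta\in\Ahol$ the range of $R(E)$ does not depend on
$E\notin\Sigma_\theta\cup Z_\theta$.

Let $H_\theta$ be the restriction of $L^{\max}$ to this range. By \eqref{inv},
$R(E)=(H_\theta-E)^{-1}$ and $H_\theta$ is a closed realization. This proves
\eqref{green} and $\sigma(H_\theta)\subset\Sigma_\theta\cup Z_\theta$. The family
is holomorphic by (A2), and it is the only holomorphic extension by (A3).

\smallskip
\emph{Step 5. The spectrum.} Let $E=V_\infty+\xi^2$, where $\xi\in\rr$ and
$V_\infty$ is the limit of $V$ at $\pm\infty$. Fix $0\ne\zeta\in\Cc(]1,2[)$. The
functions $u_j(x):=j^{-1/2}\e^{\ii\xi x}\zeta(\pm x/j)$ have constant norm, and
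$(L-E)u_j\to0$. Hence $\Sigma_\theta\subset\sigma(H_\theta)$, and no point of
$\Sigma_\theta$ is isolated.

Next, $N\ne0$ everywhere on $\cU$. Indeed, by \eqref{as}, $\psi_\pm$ can vanish
identically only if $\nu_\pm$ is a negative integer. On $\cU$ this leaves only
$K^\s$ and $K^\h$ with $\mu=-1$. There $\kappa\ne0$, and \eqref{deg} gives
\begin{equation}\label{pm1}
q\big|_{\mu=-1}=\tfrac\kappa2\,q\big|_{\mu=1}\not\equiv0.
\end{equation}
So every $E\in Z_\theta$ is a pole of the resolvent $N/W$, say of order $m$. The
range of its Riesz projection is contained in $\ker(H_\theta-E)^m$. This space
consists of solutions of an ordinary differential equation of order $2m$, so it
is finite dimensional. Thus $\sigma_\dd(H_\theta)=Z_\theta$.
\end{proof}

\begin{remark}
For $\theta\in\Ahol\setminus\Aun$ uniqueness fails. Indeed, $|\Re\nu|<\gamma$ at
some end, so by Lemma~\ref{growth}(2) all solutions are square integrable there.
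The principal solution of the other end then belongs to $\ker(L^{\max}-E)$, for
every $E\notin\sigma(H_\theta)$. Hence $H_\theta\ne L^{\max}$.
\end{remark}

\begin{remark}
Let $J$ be the complex conjugation. The symmetry of \eqref{green} gives
$H_\theta^*=JH_\theta J$. By uniqueness, a deSitterian Hamiltonian with a real
potential is therefore self-adjoint. In the other families
$JH_{\bar\theta}J=H_\theta$ holds on $\Aun$, hence on $\Ahol$ by (A3). So
$H_\theta$ is self-adjoint for real $\theta$.
\end{remark}

\begin{remark}
After multiplication by $|z'(x)z'(y)|^{1/2}$, the kernel \eqref{green} depends
only on the arc, the indices and the points $z(x),z(y)$. Hence two Green functions
$G,\tilde G$ with the same arc and indices are related by
\[\tilde G(\tilde x,\tilde y)=\Big|\frac{\dd\tilde x}{\dd x}\Big|^{\frac12}
G(x,y)\Big|\frac{\dd\tilde y}{\dd y}\Big|^{\frac12}.\]
The same holds between the two real arcs, with $\beta$ and $\mu$ exchanged. This
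is the general form of the transmutation identities of \cite{DK}.
\end{remark}

\section{Gegenbauer Hamiltonians}\label{gegs}

We now set $\beta=\alpha$ and $\mu=2\lambda$. The potentials of $L^\s_\alpha$,
$L^\h_\alpha$, $L^\dS_\alpha$ are $\alpha^2-\frac14$ times $\sin^{-2}x$,
$\sinh^{-2}x$, resp.\ $-\cosh^{-2}x$. In the notation of \cite{DK},
$\cP_{\alpha,\lambda}=P_{\alpha,\alpha,2\lambda}$, and $\cQ_{\alpha,\lambda}$ is
the solution asymptotic to $\e^{-\lambda x}/\Gamma(1+\lambda)$ at $+\infty$. The
duplication formula for the Gamma function gives
\begin{equation}\label{dup}
\Gamma(\tfrac12+\lambda)\,Q_{\alpha,\alpha,2\lambda}
=\sqrt\pi\,\cQ_{\alpha,\lambda},\qquad\Re\lambda>0.
\end{equation}

\begin{theorem}\label{geg}
The Hamiltonians $L^\s_\alpha$ and $L^\h_\alpha$ have a unique closed realization
for $\Re\alpha\ge1$, and it has a unique holomorphic extension to $\Re\alpha>-1$.
The Hamiltonian $L^\dS_\alpha$ has a unique closed realization for all
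$\alpha\in\cc$, which is holomorphic and even in $\alpha$. With
$k\in\nn_0+\frac12$,
\begin{align*}
\sigma(L^\s_\alpha)=\sigma_\dd(L^\s_\alpha)&=\{(k+\alpha)^2\},\\
\sigma_\dd(L^\h_\alpha)&=\{-(\tfrac12+\alpha)^2\}\ \text{ if }\Re\alpha<-\tfrac12,
\quad\emptyset\ \text{ otherwise},\\
\sigma_\dd(L^\dS_\alpha)&=\{-(k\pm\alpha)^2\ :\ \Re(k\pm\alpha)<0\}.
\end{align*}
In the last two cases the rest of the spectrum is $[0,\infty[$. Off the spectrum
the Green functions are symmetric in $x,y$, and for $x<y$ they are
\begin{align*}
\frac1{L^\s_\alpha-\lambda^2}(x,y)&=\Gamma(\tfrac12+\alpha+\lambda)
\Gamma(\tfrac12+\alpha-\lambda)\,\cP^\s_{\alpha,\lambda}(x)
\cP^\s_{\alpha,\lambda}(\pi-y),\\
\frac1{L^\h_\alpha+\lambda^2}(x,y)&=\sqrt\pi\,\Gamma(\tfrac12+\alpha+\lambda)\,
\cP^\h_{\alpha,\lambda}(x)\cQ^\h_{\alpha,\lambda}(y),&&\Re\lambda>0,\\
\frac1{L^\dS_\alpha+\lambda^2}(x,y)&=\tfrac12\Gamma(\tfrac12+\alpha+\lambda)
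\Gamma(\tfrac12-\alpha+\lambda)\,\cQ^\dS_{\alpha,\lambda}(-x)
\cQ^\dS_{\alpha,\lambda}(y),&&\Re\lambda>0.
\end{align*}
\end{theorem}

\begin{proof}
Restrict Theorem~\ref{main} to $\theta=(\alpha,\alpha)$ and use \eqref{dup}. The
extension is unique by (A3).
\end{proof}

It remains to explain why $(0,-1)$ was removed from $\Ahol$. Below, $\kappa$
denotes the first coupling constant of either $K^\s$ or $K^\h$.

\begin{theorem}\label{sing}
We have $K^\dS_{0,2\alpha}=L^\dS_\alpha$ for all $\alpha$. For $\bullet=\s,\h$,
\[K^\bullet_{0,2\alpha}=L^\bullet_\alpha\quad
(\Re\alpha>-1,\ \alpha\ne-\tfrac12),\qquad
K^\bullet_{\kappa,-1}=K^\bullet_{\kappa,1}\quad(\kappa\ne0),\]
and the family $K^\bullet$ has no holomorphic extension to $(0,-1)$.
\end{theorem}

\begin{proof}
The potentials of $K_{0,2\alpha}$ and $L_\alpha$ coincide. So the operators
coincide in the region of uniqueness, and by (A3) in the whole stated range. The
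last identity follows from \eqref{pm1}, since \eqref{green} does not change when
$\psi_\pm$ are multiplied by nonzero constants.

By (A3), a holomorphic extension would have at $(0,-1)$ the value
$L^\bullet_{-1/2}$ along the line $\kappa=0$, and the value
$K^\bullet_{0,1}=L^\bullet_{1/2}$ along the line $\mu=-1$. These operators have
different Green functions: near $x=0$ the function $\psi_-$ is of order $1$ for
the first and of order $x$ for the second.
\end{proof}

\appendix
\section{Holomorphic families of operators}\label{app}

Let $\Theta\subset\cc^d$ be open. A family $(H_\theta)_{\theta\in\Theta}$ of closed
operators on a Hilbert space is \emph{holomorphic} if locally there are bounded
operators $A_\theta$, mapping a fixed space bijectively onto the domain of
$H_\theta$, such that $A_\theta$ and $H_\theta A_\theta$ are holomorphic with
values in bounded operators. We use three general facts, all of which are used in
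\cite{DK} as well.
\begin{enumerate}
\item[(A1)] A locally bounded family of bounded operators is holomorphic if its
matrix elements between vectors of a dense subspace are holomorphic
\cite[Sect.~VII.1.1]{Kato}.
\item[(A2)] Suppose that every point of $\Theta$ has a neighborhood on which, for
some fixed $E$, the resolvent $(H_\theta-E)^{-1}$ exists and is holomorphic. Then
$H_\theta$ is holomorphic. (Take $A_\theta=(H_\theta-E)^{-1}$.)
\item[(A3)] If $\Theta$ is connected, two holomorphic families that agree on a
nonempty open subset agree on $\Theta$. For $d=1$ this is a theorem of Bruk, see
\cite[Sect.~3]{DW1}. The general case follows by restriction to complex lines.
\end{enumerate}

\end{document}
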